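\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[Heat-conducting Korteweg fluids]{Global weak solutions to the three-dimensional Navier--Stokes--Fourier--Korteweg system with large data and vacuum}
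\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dunn--Serrin model of a compressible, viscous, heat-conducting fluid with constant capillarity in $\T$. We prove that weak solutions exist globally in time for large initial data, which may contain vacuum. The solutions satisfy the mass and momentum equations without defect measures, a local entropy inequality and the total energy inequality. The ideal gas law and non-monotone pressures are admissible, and no cold pressure, radiation or drag is added. The viscosities vanish at vacuum. They may depend on the temperature and need not satisfy the Bresch--Desjardins relation. The proof rests on the damping effect of capillarity on the density. We show that this effect persists when there is no Bresch--Desjardins entropy, and that it requires no regularity of the initial density beyond finite energy. To our knowledge, this is the first global existence theorem for heat-conducting Korteweg fluids with large data in more than one space dimension.
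\end{abstract}
\maketitle

\section{Introduction}

In boiling, condensation and cavitation, one substance flows in two phases. In the diffuse-interface description of van der Waals and Korteweg, the phases are distinguished by the density, and surface tension comes from a density gradient term in the energy. Since a change of phase releases or absorbs heat, a complete model also needs an equation for the temperature. Such a model, consistent with the second law, was derived by Dunn and Serrin \cite{DS}; see also \cite{AMW}. This paper constructs global solutions of it for large data.

\subsection{Model description}
Let $T>0$ and $Q_T=(0,T)\times\T$. The density $\rho$, the velocity $u$ and the temperature $\theta$ satisfy
\begin{subequations}\label{sys}
\begin{align}
\pt\rho+\Div(\rho u)&=0,\label{mass}\\
\pt(\rho u)+\Div(\rho u\otimes u)+\nabla p&=\Div\bS+\rho\nabla\Delta\rho,\label{mom}\\
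\pt(\rho\theta)+\Div(\rho\theta u)-\Div(k(\theta)\nabla\theta)&=\bS:\bD u-\theta q(\rho)\Div u,\label{heat}
\end{align}
\end{subequations}
with initial data $(\rho_0,u_0,\theta_0)$. The capillarity and the specific heat are positive constants, scaled to one. With $\bD u=\frac12(\nabla u+\nabla u^\top)$, the pressure and the viscous stress are
\[
p=p_e(\rho)+\theta q(\rho),\qquad
\bS=\bS(\rho,\theta,\bD u)=2\mu(\rho,\theta)\bD u+\lambda(\rho,\theta)(\Div u)\bI .
\]
The capillary force is $\rho\nabla\Delta\rho=\Div\bK$, where
\begin{equation}\label{K}
\bK=\big(\rho\Delta\rho+\tfrac12|\nabla\rho|^2\big)\bI-\nabla\rho\otimes\nabla\rho
=\tfrac12\big(\Delta(\rho^2)-|\nabla\rho|^2\big)\bI-\nabla\rho\otimes\nabla\rho .
\end{equation}
Define
\[
P_e(r)=r\int_1^r\frac{p_e(z)}{z^2}\,dz,\qquad f(r)=\int_1^r\frac{q(z)}{z^2}\,dz,\qquad
\Lambda(\theta)=\int_1^\theta\frac{k(z)}{z}\,dz .
\]
Smooth solutions conserve the total energy
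\[
\cE(\rho,u,\theta)=\int_{\T}\Big(\frac12\rho|u|^2+\frac12|\nabla\rho|^2+P_e(\rho)+\rho\theta\Big)dx,
\]
and the specific entropy $s=\ln\theta-f(\rho)$ satisfies
\[
\pt(\rho s)+\Div(\rho su)-\Delta\Lambda(\theta)=\frac{\bS:\bD u}{\theta}+\frac{|\nabla\Lambda(\theta)|^2}{k(\theta)} .
\]

\subsection{State of the art}
Most large-data results concern the barotropic system \eqref{mass}--\eqref{mom}. For $\mu$ proportional to $\rho$ and $\lambda=0$, Bresch, Desjardins and Lin \cite{BDL} found an additional Lyapunov functional, the BD-entropy, and obtained solutions in a formulation with density-dependent test functions. Antonelli and Spirito \cite{AS} constructed weak solutions in the usual sense. J\"ungel and Philipp \cite{JP} recently extended this to a range of power-law capillarities, keeping the same viscosity. For nonlinear viscosities we refer to \cite{BVY}, and for large strong solutions with specially related coefficients to \cite{GHMZ,HMZ}. These works rely on the BD-relation $\lambda=2(\rho\mu'(\rho)-\mu)$ and on data with finite BD-entropy. Whether finite energy is enough is asked, in one dimension, in \cite{ABS}. General viscosities were treated by Haspot \cite{Ha2} in one dimension, and in two dimensions for small data and special capillarities.

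For the heat-conducting system, strong solutions are known locally in time or near an equilibrium \cite{Ha1,HL,Ko}. Global solutions with large data are known in one dimension \cite{CHZ}. Without capillarity, weak solutions with non-degenerate viscosities are constructed in \cite{Fe,FN}, under structural hypotheses that exclude the pure ideal gas law. Temperature-independent BD-viscosities with a cold pressure are studied in \cite{BD}; see also the preprint \cite{GX} on the ideal gas. We know of no large-data existence theorem for \eqref{sys} in dimension two or three.

Our starting point is the work of Fei, Fei, Liu and Wu \cite{FFLW} on isothermal quasi-incompressible two-phase flows. They rewrite their model as a Korteweg system whose density is confined by a singular potential. They then use the damping effect of capillarity, expressed through the BD-entropy for $\bS=\rho\bD u$, to control $\nabla^2\rho$. We use the same damping mechanism, and a confining potential as an approximation. The new difficulties are the temperature, the vacuum and the absence of a BD-entropy.

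\subsection{Main result}
For $a\in[0,\frac23]$, $r>0$ and a symmetric matrix $D$, put
\[
G(r)=\Big(\frac r{1+r}\Big)^a,\qquad g(r)=\int_0^rG(z)\,dz,\qquad
\bB(r)[D]=g(r)D+\big(rG(r)-g(r)\big)(\tr D)\bI .
\]

\begin{assumption}\label{ass}
There are constants $a\in[0,\frac23]$, $\nu\ge0$, $b>\max\{a,\frac25\}$ and $c,C>0$ with the following properties.
\begin{enumerate}
\item $\mu,\lambda\in C^\infty((0,\infty)^2)$, and for all $r,\theta>0$ and symmetric $D$ the stress $\bS=\bS(r,\theta,D)$ satisfies
\begin{equation}\label{A1}
\bS:D\ge c\,rG(r)|D|^2,\qquad \big|\bS-2\nu\bB(r)[D]\big|^2\le C\frac{r^2}{G(r)}\,\bS:D .
\end{equation}
\item $p_e,q\in C^1([0,\infty))\cap C^\infty((0,\infty))$, $p_e(0)=q(0)=0$, and
\[
-C(1+r)\le p_e'(r)\le C(1+r)^3,\qquad 0\le q'(r)\le C .
\]
\item $k\in C^\infty((0,\infty))$, $0<k(\theta)\le C(1+\theta^b)$ for $\theta>0$, and $k(\theta)\ge c\,\theta^b$ for $\theta\ge1$.
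\end{enumerate}
\end{assumption}

\begin{remark}[Admissible laws]\label{examples}
The eigenvalues of $D\mapsto\bS$ are $2\mu$ and $2\mu+3\lambda$. For $r\ge1$, condition \eqref{A1} holds whenever both lie between $cr$ and $Cr^2$. For $r\le1$ it holds in each of the following cases.
\begin{enumerate}
\item[(i)] Both eigenvalues lie between $cr^{5/3}$ and $Cr^{4/3}$ (take $a=\frac23$, $\nu=0$). No relation between $\mu$ and $\lambda$ is imposed, and the dependence on $\theta$ is arbitrary within these bounds.
\item[(ii)] Both eigenvalues are at least $cr$, and $|\mu-\nu r|+|\lambda|\le Cr^{3/2}$ (take $a=0$). This includes the standard choice $\bS=2\nu\rho\bD u$.
\item[(iii)] $\mu=r^n$ and $\lambda=2(n-1)r^n$ with $1\le n\le\frac53$ (take $a=n-1$, $\nu=n$).
\end{enumerate}
Admissible pressures include the ideal gas law $R\rho\theta$ and the two-phase law $R\rho\theta-A\rho^2+B\rho^3$ with $A,B\ge0$. They also include the van der Waals law on any compact density interval below its singularity, suitably continued. If $a<\frac12$, the hard-sphere conductivity $k=\sqrt\theta$ and Sutherland's law $k=\theta^{3/2}/(1+\theta)$ are admissible.
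\end{remark}

We write $Q_T^+=\{\rho>0\}\subset Q_T$. On $\{\rho=0\}$ we set $u$, $\nabla u$, $\bS$ and every product containing a factor $\rho$ equal to zero.

\begin{definition}\label{def}
A triple $(\rho,u,\theta)$ of measurable functions is a weak solution of \eqref{sys} on $[0,T]$ if the following hold.
\begin{enumerate}
\item $\rho,\theta\ge0$ in $Q_T$, $\theta>0$ a.e.\ in $Q_T^+$, and for some $m>1$
\begin{gather*}
\rho\in C_w([0,T];H^1),\qquad \sqrt\rho\,u\in L^\infty(0,T;L^2),\\
\rho\theta,\ \rho/\theta\in L^\infty(0,T;L^1),\qquad \Lambda(\theta)\in L^m(0,T;W^{1,m}).
\end{gather*}
\item There is a matrix field $\nabla u$ on $Q_T^+$, necessarily unique, such that for every $\chi\in C_c^\infty((0,\infty))$ we have $\chi(\rho)\nabla u\in L^2_{\rm loc}(Q_T)$ and
\begin{equation}\label{gradu}
\nabla(\chi(\rho)u)=\chi(\rho)\nabla u+\chi'(\rho)\,u\otimes\nabla\rho\quad\text{in }\mathcal D'(Q_T).
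\end{equation}
The stress $\bS=\bS(\rho,\theta,\bD u)$ and the dissipation $\bS:\bD u$ belong to $L^1(Q_T)$.
\item Equation \eqref{mass} holds in $\mathcal D'(Q_T)$, and $\rho(0)=\rho_0$. For all $\varphi\in C_c^\infty([0,T)\times\T;\R^3)$,
\begin{multline}\label{wmom}
\int_{\T}\rho_0u_0\cdot\varphi(0)+\iint_{Q_T}\Big(\rho u\cdot\pt\varphi+(\rho u\otimes u-\bS+\nabla\rho\otimes\nabla\rho):\nabla\varphi\\
+\big(p+\tfrac12|\nabla\rho|^2\big)\Div\varphi+\rho\nabla\rho\cdot\nabla\Div\varphi\Big)=0 .
\end{multline}
\item With $s_0=\ln\theta_0-f(\rho_0)$, for all $0\le\varphi\in C_c^\infty([0,T)\times\T)$,
\begin{multline}\label{went}
\int_{\T}\rho_0s_0\varphi(0)+\iint_{Q_T}\Big(\rho s\,\pt\varphi+\big(\rho su-\nabla\Lambda(\theta)\big)\cdot\nabla\varphi\Big)\\
+\iint_{Q_T^+}\Big(\frac{\bS:\bD u}\theta+\frac{|\nabla\Lambda(\theta)|^2}{k(\theta)}\Big)\varphi\le0 .
\end{multline}
\item $\cE(\rho,u,\theta)(t)\le\cE_0:=\cE(\rho_0,u_0,\theta_0)$ for almost all $t\in(0,T)$.
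\end{enumerate}
\end{definition}

\begin{theorem}[Existence of global weak solutions]\label{main}
Let $T\in(0,\infty)$ and let Assumption \ref{ass} hold. Let $u_0$ and $\theta_0>0$ be measurable, and suppose that
\[
0\le\rho_0\in H^1(\T),\qquad \rho_0\not\equiv0,\qquad \rho_0\big(|u_0|^2+\theta_0+\theta_0^{-1}\big)\in L^1(\T).
\]
Then \eqref{sys} has a weak solution on $[0,T]$. For every compact interval $I\subset(0,T)$ it satisfies $\rho^2\in L^2(I;W^{2,3/2})$ and
\begin{equation}\label{gain}
\int_I\int_{\{\rho>0\}}G(\rho)\Big(\frac{|\nabla\rho|^4}{\rho^2}+\rho|\nabla u|^2\Big)<\infty .
\end{equation}
If $\theta k'(\theta)/k(\theta)$ is non-increasing, as it is for power laws and Sutherland's law, then \eqref{went} holds with $|\nabla\Lambda(\theta)|^2/k(\theta)$ integrated over all of $Q_T$, where $0/0=0$.
\end{theorem}

\begin{remark}[The notion of solution]
Replacing \eqref{heat} by a local inequality and a global energy bound follows \cite{Fe,FN}. A weak solution that is smooth on $[0,T]\times\T$, with $\rho,\theta>0$, is classical. Indeed, \eqref{went} gives $\theta(0)\ge\theta_0$ and shows that \eqref{heat} holds with an extra source $h\ge0$. Adding the mechanical energy balance, we get
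\[
\cE(t)=\cE_0+\int_{\T}\rho_0(\theta(0)-\theta_0)+\int_0^t\!\!\int_{\T}h .
\]
The energy inequality then forces $h=0$ and $\theta(0)=\theta_0$.
\end{remark}

\begin{remark}[The barotropic case]
If $q=0$ and the viscosities do not depend on $\theta$, then \eqref{mass}--\eqref{mom} decouple from \eqref{heat}. For the laws in Assumption \ref{ass}, Theorem \ref{main} therefore gives barotropic weak solutions for all finite-energy data. The hypothesis $\nabla\sqrt{\rho_0}\in L^2$ of \cite{AS,JP} is not needed.
\end{remark}

\begin{remark}[Limitations]
The theorem does not cover viscosities that stay positive at vacuum or are unbounded in $\theta$, nor the singularity of the van der Waals pressure. We do not prove that the total energy is conserved.
\end{remark}

\subsection{Strategy of proofs}
The energy gives no compactness for $\nabla\rho\otimes\nabla\rho$. To obtain it, we test the momentum equation with $\nabla\psi(\rho)$, where $\psi'(r)=G(r)/r$. In the BD-entropy, $\psi$ is dictated by the viscosity, so that the viscous term becomes a time derivative. Here we use instead that the capillary term is coercive when $G$ is concave. It can then absorb the part $\bS-2\nu\bB[\bD u]$ of the stress, which is all of $\bS$ when $\nu=0$. The inertial terms are bounded by the viscous dissipation, and their remainder controls the full gradient of $u$. These two requirements are the two inequalities in \eqref{A1}. Moreover, the functional under the time derivative is bounded by the square root of the capillary dissipation. Hence its initial value is never needed.

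This argument requires a bound on $\iint\bS:\bD u$, whereas the entropy only bounds $\iint\bS:\bD u/\theta$. We derive the stronger bound from the temperature equation. The estimate $\rho\in L^\infty(0,T;L^6)$, again due to capillarity, allows the slow growth $b>\max\{a,\frac25\}$ of the conductivity.

The approximation has two layers: a Galerkin scheme, and an artificial mass diffusion combined with a potential that confines $\rho$ to $(\delta,1/\delta)$. Near vacuum we have no compactness for $\rho u\otimes u$ or for the artificial pressure. We therefore pass to the limit in an equation truncated in both $\rho$ and $u$, following Lacroix-Violet and Vasseur \cite{LV} and Antonelli and Spirito \cite{AS}. The restriction $a\le\frac23$ is what allows us to remove the truncations.

\subsection{Plan of the paper}
Section \ref{s2} contains the coercivity inequality and the temperature estimates. Section \ref{s3} introduces and solves the regularized system. The limits $N\to\infty$ and $\delta\to0$ are studied in Sections \ref{s4} and \ref{s5}; the damping estimate is Proposition \ref{damp}. Theorem \ref{main} is proved in Section \ref{s6}. The appendix collects properties of a smoothing operator.

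\section{Preliminaries}\label{s2}

\subsection{Notation and function spaces}
The torus has measure one. We write $\int$ for $\int_{\T}dx$, $\iint$ for $\iint_{Q_T}dx\,dt$, and $L^p_tY$ for $L^p(0,T;Y)$. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$, $(u\otimes v)_{ij}=u_iv_j$ and $(\Div F)_i=\partial_jF_{ij}$. The letter $I$ denotes a compact subinterval of $(0,T)$, and $Q_I=I\times\T$. Constants $c,C$ depend only on $T$, the data and the constitutive laws; any further dependence is shown by a subscript. Subsequences are not relabeled.

We use the Aubin--Lions--Simon lemma \cite[Corollary 4]{Si} in the following form. Let $Y_0\subset Y\subset Y_1$ be Banach spaces, the first embedding being compact. A set bounded in $L^2_tY_0$, with time derivatives bounded in $L^1_tY_1$, is precompact in $L^2_tY$. A set bounded in $L^\infty_tY_0$, with time derivatives bounded in $L^2_tY_1$, is precompact in $C([0,T];Y)$.

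\subsection{The weights}
Let $\psi(r)=\int_1^rG(z)z^{-1}dz$. When the argument of $G$, $g$, $\psi$ or $\bB$ is omitted, it is the density. The function $G$ is concave, and
\[
0<G\le1,\qquad 0\le rG'\le aG,\qquad \tfrac12rG\le g\le rG,\qquad r/G\le1+r .
\]
For a positive density we set
\[
X=|\nabla^2\rho|+\frac{|\nabla\rho|^2}{\rho}.
\]
Then
\begin{equation}\label{elem}
|\nabla^2\psi(\rho)|\le\frac G\rho X,\qquad|\nabla^2\ln\rho|\le\frac X\rho,\qquad|\bB[D]|\le C\rho G|D| .
\end{equation}
From \eqref{A1} and $0\le q(r)\le Cr$ we obtain
\begin{equation}\label{Sbound}
|\bS|^2\le C\rho(1+\rho)\,\bS:\bD u,\qquad|\theta q(\rho)\Div u|\le\frac12\bS:\bD u+C\frac{\rho\theta^2}G .
\end{equation}

\subsection{\textit{A priori} estimates}
The first lemma combines an identity of Dal Passo, Garcke and Gr\"un \cite{DGG} with an inequality of Bernis type \cite{Be}.

\begin{lemma}[Coercivity of the capillary term]\label{coer}
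If $\rho\in H^2(\T)$ and $\min\rho>0$, then $\int\bK:\nabla^2\psi(\rho)\ge c\int GX^2$, with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
Since $H^2\subset C^0\cap W^{1,4}$, we may assume that $\rho$ is smooth. As $\rho\nabla\psi=\nabla g$,
\[
\int\bK:\nabla^2\psi=\int\Delta\rho\,\Delta g=\int\big(G|\Delta\rho|^2+G'|\nabla\rho|^2\Delta\rho\big).
\]
The divergence of $G'|\nabla\rho|^2\nabla\rho+2G(\Delta\rho\nabla\rho-\nabla^2\rho\nabla\rho)$ is
\[
G''|\nabla\rho|^4+3G'|\nabla\rho|^2\Delta\rho+2G\big(|\Delta\rho|^2-|\nabla^2\rho|^2\big),
\]
and its integral vanishes. Since $G''\le0$, it follows that
\[
\int\bK:\nabla^2\psi=\frac13\int\big(G|\Delta\rho|^2+2G|\nabla^2\rho|^2-G''|\nabla\rho|^4\big)\ge\frac23\int G|\nabla^2\rho|^2 .
\]
Let $\Gamma(r)=\int_r^\infty G(z)z^{-2}dz$. Because $G(z)z^{-2/3}$ is non-increasing, $\Gamma(r)\le3G(r)/r$. Hence
\[
\int G\frac{|\nabla\rho|^4}{\rho^2}=\int\Gamma(\rho)\Div(|\nabla\rho|^2\nabla\rho)\le C\int G\frac{|\nabla\rho|^2}\rho|\nabla^2\rho| ,
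\]
and the Cauchy--Schwarz inequality gives $\int G|\nabla\rho|^4\rho^{-2}\le C\int G|\nabla^2\rho|^2$.
\end{proof}

Fix the exponents
\[
\alpha=\max\{a,\tfrac25\},\qquad\sigma=\tfrac12\min\{1,b-\alpha\},\qquad\gamma=b+1-\sigma,\qquad\frac1m=\frac12+\frac b{2\gamma}.
\]
Then $\gamma>1+\alpha>\frac43$, $\gamma>b$ and $m>1$.

\begin{lemma}[Temperature estimates]\label{thermal}
Let $\rho>0$, $\theta>0$, $u$ and $v$ be smooth on $[0,T]\times\T$. Suppose that $\pt\rho+\Div(\rho v)=0$ and
\begin{equation}\label{heatv}
\pt(\rho\theta)+\Div(\rho\theta v)-\Div(k\nabla\theta)=\bS:\bD u-\theta q\Div u,\qquad \bS=\bS(\rho,\theta,\bD u).
\end{equation}
Assume that $\int\rho\ge1/C_0$ and $\sup_t\big(\|\rho\|_{L^6}+\int\rho\theta\big)+\int(\rho/\theta)(0)\le C_0$. Then, with $C$ depending also on $C_0$,
\begin{gather}
\sup_t\int\frac\rho\theta+\iint\Big(\Big(1+\frac1\theta\Big)\bS:\bD u+\frac{k|\nabla\theta|^2}{\theta^2}+\frac{\rho\theta^2}G\Big)\le C,\label{th1}\\
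\|\theta\|_{L^\gamma(Q_T)}+\|\nabla(\theta-1)_+\|_{L^{4/3}(Q_T)}+\|\Lambda(\theta)\|_{L^m_tW^{1,m}}\le C .\label{th2}
\end{gather}
\end{lemma}

\begin{proof}
For every smooth function $H=H(\theta)$,
\begin{equation}\label{renH}
\pt(\rho H)+\Div(\rho Hv)-\Div(kH'\nabla\theta)=H'(\bS:\bD u-\theta q\Div u)-H''k|\nabla\theta|^2 .
\end{equation}
If $H'\ge0$, then \eqref{Sbound} gives
\begin{equation}\label{intH}
\ddt\int\rho H\ge\int\Big(\frac12H'\,\bS:\bD u-H''k|\nabla\theta|^2\Big)-C\int H'\frac{\rho\theta^2}G .
\end{equation}
The choice $H=-1/\theta$ bounds $\sup_t\int\rho/\theta$. Hence there is a constant $L\ge1$ such that, at every time, the set $A_t=\{1/L\le\theta\le L\}$ carries at least half of the mass. The $L^6$ bound on $\rho$ then gives $|A_t|\ge c$.

Set $y=\max\{\theta,1\}^{\gamma/2}$, $W=\iint|\nabla y|^2$ and $Z=\iint\rho\theta^2/G$. We use \eqref{intH} with $H=\ln\theta+\theta^{1-\sigma}/(1-\sigma)$. Since $\int\rho|H|\le C$ and $|\nabla y|^2\le C\theta^{-1-\sigma}k|\nabla\theta|^2$, we find
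\begin{equation}\label{WZ}
W+\iint\Big(\frac{\bS:\bD u}\theta+\frac{k|\nabla\theta|^2}{\theta^2}\Big)\le C(1+Z).
\end{equation}
As $y$ is bounded on $A_t$, the Poincar\'e--Sobolev inequality yields
\begin{equation}\label{sob}
\int_0^T\|\theta\|_{L^{3\gamma}}^\gamma\,dt\le\int_0^T\|y\|_{L^6}^2\,dt\le C(1+W).
\end{equation}
Since $\alpha\ge a$, we have
\[
\frac{\rho\theta^2}G\le(\rho\theta)^{1-\alpha}(1+\rho)^\alpha\theta^{1+\alpha}.
\]
Since $\alpha\ge\frac25$, we have $(1-\alpha)+\frac\alpha6+\frac13\le1$. H\"older's inequality and \eqref{sob} therefore give
\[
Z\le C\int_0^T\|\theta\|_{L^{3(1+\alpha)}}^{1+\alpha}\,dt\le C(1+W)^{(1+\alpha)/\gamma}.
\]
The exponent is less than one, so \eqref{WZ} implies $W+Z\le C$. Now \eqref{intH} with $H=\theta$ bounds $\iint\bS:\bD u$. This proves \eqref{th1} and the first bound in \eqref{th2}.

On $\{\theta>1\}$ we have $|\nabla\theta|\le C\theta^{1-\gamma/2}|\nabla y|$. On this set $\theta^{1-\gamma/2}$ is bounded in $L^4$, because $4-2\gamma\le\gamma$. This gives the second bound in \eqref{th2}. Finally, $\nabla\Lambda(\theta)$ is the product of $\sqrt k$, bounded in $L^{2\gamma/b}(Q_T)$, and $\sqrt k\,\nabla\theta/\theta$, bounded in $L^2(Q_T)$. Since $\Lambda(\theta)$ is bounded on $A_t$, Poincar\'e's inequality gives the third bound.
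\end{proof}

\section{The Regularized System}\label{s3}

\subsection{Regularizations}
Let $\delta>0$ be small and put $\eps=\delta^2$.

\textbf{The confining potential.} For $\delta<r<1/\delta$ let
\[
\ell_1(r)=\frac1{r-\delta},\qquad\ell_2(r)=\frac1{r^{-1}-\delta},\qquad P_\delta=\delta(\ell_1^4+\ell_2^4),\qquad p_\delta=rP_\delta'-P_\delta .
\]
The functions $\ell_i$ are positive and convex, and
\begin{equation}\label{ell}
r|\ell_i'|=\ell_i+\delta\ell_i^2,\qquad P_\delta''\ge12\delta\sum_i\ell_i^2(\ell_i')^2,\qquad p_\delta'=rP_\delta'' .
\end{equation}
Moreover, $P_\delta''\to0$ locally uniformly on $(0,\infty)$ as $\delta\to0$.

\textbf{The initial data.} We truncate $u_0$ and $\ln\theta_0$, smooth all three data, and add a small constant to the density. A diagonal choice gives smooth positive $\rho_{0,\delta},\theta_{0,\delta}$ and trigonometric polynomials $u_{0,\delta}$ such that
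\begin{gather*}
\rho_{0,\delta}\to\rho_0\ \text{in }H^1,\qquad\sqrt{\rho_{0,\delta}}\,u_{0,\delta}\to\sqrt{\rho_0}\,u_0\ \text{in }L^2,\\
\rho_{0,\delta}\theta_{0,\delta}^{\pm1}\to\rho_0\theta_0^{\pm1}\ \text{in }L^1,\qquad\rho_{0,\delta}\ln\theta_{0,\delta}\to\rho_0\ln\theta_0\ \text{in }L^1 .
\end{gather*}
We label this sequence by numbers $\delta\to0$ so small that $\delta^{1/8}\le\rho_{0,\delta}\le\delta^{-1/8}$. Then $\int P_\delta(\rho_{0,\delta})\le C\delta^{1/2}$.

\subsection{The Faedo--Galerkin approximation}
Let $V_N$ be the space of $\R^3$-valued trigonometric polynomials of degree at most $N$, with $N$ so large that $u_{0,\delta}\in V_N$. Put
\[
v=u-\eps\nabla\ln\rho,\qquad\Sigma=\bS+\bK-p\bI .
\]
We seek $\rho$, $\theta$ and $u(t)\in V_N$ with the data above that satisfy \eqref{heatv} and
\begin{gather}
\pt\rho+\Div(\rho v)=0,\quad\text{that is,}\quad\pt\rho+\Div(\rho u)=\eps\Delta\rho,\label{gmass}\\
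\ddt\int\rho u\cdot w=\int\big(\rho u\otimes v-\Sigma+p_\delta(\rho)\bI\big):\nabla w\qquad\text{for all }w\in V_N.\label{gmom}
\end{gather}

\begin{proposition}\label{gal}
This problem has a smooth solution on $[0,T]$ with $\delta<\rho<1/\delta$ and $\theta>0$. Uniformly in $N$ and $\delta$, it satisfies \eqref{th1}, \eqref{th2} and
\begin{gather}
\sup_t\cE(\rho,u,\theta)\le\cE_0+o(1)\quad\text{as }\delta\to0,\label{gE}\\
\|\rho\|_{L^\infty_tH^1}+\|\sqrt\rho\,u\|_{L^\infty_tL^2}+\|\rho\theta+P_\delta(\rho)\|_{L^\infty_tL^1}+\eps\iint\big(|\Delta\rho|^2+P_\delta''(\rho)|\nabla\rho|^2\big)\le C,\label{gB}\\
\|p_\delta(\rho)\|_{L^2_tL^1}\le C .\label{gP}
\end{gather}
For fixed $\delta$, the function $P_\delta'(\rho)$ is bounded in $L^{20/19}_tW^{1,20/19}$ uniformly in $N$.
\end{proposition}

\begin{proof}
\emph{Local existence.} This is the usual fixed point construction; compare \cite[Chapter 7]{Fe} and \cite[Chapter 3]{FN}. Let $u$ lie in a ball of $C^{1/2}([0,\tau];V_N)$. The linear equation \eqref{gmass} determines $\rho$, which stays in a compact subset of $(\delta,1/\delta)$ if $\tau$ is small. By \eqref{Sbound}, the source $\bS:\bD u\ge0$ is bounded independently of $\theta$. The maximum principle therefore keeps solutions of \eqref{heatv} in a compact subset of $(0,\infty)$. Thus \eqref{heatv} is a uniformly parabolic quasilinear equation, and it has a unique classical solution \cite[Chapter V]{LSU}. Inserting these functions on the right of \eqref{gmom} and inverting the mass matrix gives a new velocity, with a Lipschitz bound in time. For small $\tau$, Schauder's theorem gives a fixed point, which is smooth by bootstrapping. The solution continues as long as $u$ is bounded in $V_N$ and $\rho$ stays in a compact subset of $(\delta,1/\delta)$.

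\emph{Energy.} Take $w=u$ in \eqref{gmom}, and multiply \eqref{gmass} by $P_e'+P_\delta'-\Delta\rho$. This gives
\begin{multline*}
\ddt\int\Big(\frac12\rho|u|^2+\frac12|\nabla\rho|^2+P_e+P_\delta\Big)+\int\bS:\bD u+\eps\int\big(|\Delta\rho|^2+P_\delta''|\nabla\rho|^2\big)\\
=\int\theta q\Div u-\eps\int\frac{p_e'(\rho)}\rho|\nabla\rho|^2 .
\end{multline*}
The last term is at most $C\delta\int|\nabla\rho|^2$. Adding the integral of \eqref{heatv}, we obtain
\[
\ddt\Big(\cE+\int P_\delta\Big)+\eps\int\big(|\Delta\rho|^2+P_\delta''|\nabla\rho|^2\big)\le C\delta\int|\nabla\rho|^2 .
\]
The mass is conserved and $P_e(r)\ge-C(1+r^2)$. Interpolating $L^2$ between $L^1$ and $H^1$ gives $\int P_e\ge-\frac14\int|\nabla\rho|^2-C$. Gronwall's lemma now yields \eqref{gE} and \eqref{gB}.

\emph{Continuation.} Fix $N$ and $\delta$. By \eqref{gB} and $\rho>\delta$, the velocity is bounded in $V_N$. By \eqref{gmass}, $\rho$ is then bounded in $C^1(\T)$. Hence the positive functions $z=\rho-\delta$ and $z=\rho^{-1}-\delta$ are uniformly Lipschitz, and they satisfy $\int z^{-4}\le C/\delta$. Since $|x|^{-4}$ is not locally integrable in $\R^3$, they are bounded away from zero. The solution thus extends to $[0,T]$, and Lemma \ref{thermal} applies.

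\emph{The artificial pressure.} Let $y_i=\sqrt\delta\,\ell_i(\rho)^2$. By \eqref{ell} and \eqref{gB},
\[
\|y_i\|_{L^\infty_tL^2}+\delta\|y_i\|_{L^2_tH^1}\le C,\qquad|p_\delta(\rho)|\le\sum_i\big(5y_i^2+4\delta^{3/4}y_i^{5/2}\big).
\]
The inequality $\int y^{5/2}\le C\|y\|_{L^2}^{7/4}\|y\|_{H^1}^{3/4}$ bounds $p_\delta(\rho)$ in $L^{8/3}_tL^1$. This proves \eqref{gP}.

For fixed $\delta$, $y_i$ is bounded in $L^{10/3}(Q_T)$, so $\ell_i(\rho)$ is bounded in $L^{20/3}(Q_T)$. Hence $P_\delta'(\rho)$ is bounded in $L^{4/3}(Q_T)$ and $P_\delta''(\rho)$ in $L^{10/9}(Q_T)$. The last assertion follows from \eqref{gB} by writing $\nabla P_\delta'(\rho)=\sqrt{P_\delta''}\cdot\sqrt{P_\delta''}\,\nabla\rho$.
\end{proof}

\section{Passage to the Limit as $N\to\infty$}\label{s4}

In this section $\delta$ is fixed, and the Galerkin solutions carry a superscript $N$. We do not yet identify the nonlinear functions of the temperature. This will be done only once, in Section \ref{s5}.

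\subsection{The limit system}
\begin{proposition}\label{inter}
Along a subsequence, $\rho^N\to\rho_\delta$ in $C([0,T];L^2)$ and $u^N\to u_\delta$ in $L^2(Q_T)$. Moreover, weakly in $L^2(Q_T)$,
\[
\nabla u^N\rightharpoonup\nabla u_\delta,\qquad\bS^N\rightharpoonup\overline\bS_\delta,\qquad\theta^N\rightharpoonup\overline\theta_\delta,\qquad(\theta^N-1)_+\rightharpoonup\vartheta_\delta .
\]
Omitting the index $\delta$, we have $\delta<\rho<1/\delta$ and $0\le\vartheta\le\overline\theta\le\vartheta+1$ almost everywhere, and
\begin{equation}\label{reg}
\rho\in L^2_tH^2\cap L^4_tW^{1,4},\qquad u,v\in L^\infty_tL^2\cap L^2_tH^1,\qquad\Pi:=P_\delta'(\rho)\in L^1_tW^{1,1},
\end{equation}
where $v=u-\eps\nabla\ln\rho$. The tensor $\Sigma=\overline\bS+\bK-(p_e(\rho)+\overline\theta q(\rho))\bI$ belongs to $L^2(Q_T)$, and
\begin{equation}\label{isys}
\pt\rho+\Div(\rho v)=0,\qquad\pt(\rho u)+\Div(\rho u\otimes v)=\Div\Sigma-\rho\nabla\Pi
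\end{equation}
in $\mathcal D'(Q_T)$, with $(\rho,\rho u)(0)=(\rho_{0,\delta},\rho_{0,\delta}u_{0,\delta})$. Uniformly in $\delta$,
\begin{gather}
\|\rho\|_{L^\infty_tH^1}+\|\sqrt\rho\,u\|_{L^\infty_tL^2}+\|\pt(\rho u)\|_{L^2_tH^{-4}}+\|\overline\theta\|_{L^\gamma(Q_T)}\le C,\label{u1}\\
\iint\Big(\rho G|\bD u|^2+\frac G{\rho^2}\big|\overline\bS-2\nu\bB[\bD u]\big|^2+\frac\rho G\overline\theta^{\,2}+|\nabla\vartheta|^{4/3}\Big)\le C .\label{u2}
\end{gather}
\end{proposition}

\begin{proof}
We use $\delta<\rho^N<1/\delta$, Proposition \ref{gal}, Korn's inequality and the inequality $\|\nabla\rho\|_{L^4}^2\le C\|\rho\|_{L^\infty}\|\nabla^2\rho\|_{L^2}$. They show that $\rho^N,u^N,v^N$ are bounded in the spaces in \eqref{reg}, and that $\bS^N,\theta^N$ are bounded in $L^2(Q_T)$. By \eqref{gmass}, $\rho^N$ converges in $C([0,T];L^2)\cap L^2_tH^1$ and almost everywhere. Fatou's lemma applied to $P_\delta(\rho^N)$ gives $\delta<\rho<1/\delta$ almost everywhere. Hence $P_\delta'(\rho^N)\rightharpoonup\Pi$ in $L^{20/19}_tW^{1,20/19}$, and
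\[
\nabla p_\delta(\rho^N)=\rho^N\nabla P_\delta'(\rho^N)\rightharpoonup\rho\nabla\Pi .
\]

The divergence of the tensor on the right of \eqref{gmom} is bounded in $L^2_tH^{-4}$, uniformly in $N$ and $\delta$. This follows from \eqref{gB}, \eqref{gP}, \eqref{Sbound}, \eqref{th1}, the second form of $\bK$ in \eqref{K}, and the bound $\eps|u||\nabla\rho|\le\sqrt\rho\,|u||\nabla\rho|$. Therefore $\rho^Nu^N\to\rho u$ in $C_w([0,T];L^2)$, and so in $L^2_tH^{-1}$. Pairing with $u^N\rightharpoonup u$ in $L^2_tH^1$ gives $\iint\rho^N|u^N|^2\to\iint\rho|u|^2$. Thus $u^N\to u$ in $L^2(Q_T)$.

We can now pass to the limit in the equations and obtain \eqref{isys}. The bounds \eqref{u1} and \eqref{u2} follow from \eqref{A1} and Proposition \ref{gal} by weak lower semicontinuity, since all weights converge boundedly almost everywhere.
\end{proof}

\subsection{The truncated momentum equation}
By \eqref{reg}, $u,v\in L^{10/3}(Q_T)$ and $\pt\rho=-v\cdot\nabla\rho-\rho\Div v\in L^{20/11}(Q_T)$. Hence the chain rule applies to smooth functions of $\rho$. Suppose that $w\in L^\infty_tL^2\cap L^2_tH^1$ and $F\in L^2(Q_T)$ satisfy
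\begin{equation}\label{cons}
\pt(\rho w)+\Div(\rho w\otimes v)=\Div F-\rho\nabla\Pi .
\end{equation}
For $\varphi\in C_c^\infty(Q_T;\R^3)$, the field $\varphi/\rho$ is bounded, with gradient in $L^4$ and time derivative in $L^{20/11}$. By mollification it is an admissible test function in \eqref{cons}. We obtain
\begin{equation}\label{vel}
\pt w+(v\cdot\nabla)w+\nabla\Pi=\Div\frac F\rho+\frac{F\nabla\rho}{\rho^2}.
\end{equation}

\begin{lemma}\label{trunc}
Let $\chi\in C_c^\infty((\delta,1/\delta))$ and $\beta\in C_c^\infty(\R^3)$. Write $\chi=\chi(\rho)$, $\beta=\beta(u)$ and $\beta'=(\nabla\beta)(u)$. Then, in $\mathcal D'(Q_T)$,
\begin{multline}\label{ren}
\pt(\rho\chi\beta)+\Div(\rho\chi\beta v)-\Div(\chi\Sigma\beta')+\chi'\big(\beta'\cdot\Sigma\nabla\rho+\rho^2\beta\Div v\big)\\
=-\chi\,\Sigma:\nabla(\beta')-\chi\rho P_\delta''(\rho)\,\beta'\cdot\nabla\rho .
\end{multline}
\end{lemma}

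\begin{proof}
Equation \eqref{vel} with $w=u$ has the form $\pt u=\Div(\Sigma/\rho)+h$ with $h\in L^1(Q_T)$. Mollify it in space and multiply by $\nabla\beta$ evaluated at the mollified velocity. Along a subsequence, this multiplier converges to $\beta'$ in $L^2_tH^1$ and boundedly almost everywhere. Since $\Sigma$ is symmetric, we get
\[
\pt\beta+v\cdot\nabla\beta=\Div\frac{\Sigma\beta'}\rho-\frac\Sigma\rho:\nabla(\beta')+\frac{\beta'\cdot\Sigma\nabla\rho}{\rho^2}-\beta'\cdot\nabla\Pi .
\]
Test this with $\varphi\rho\chi$ and use $\pt(\rho\chi)+\Div(\rho\chi v)=-\rho^2\chi'\Div v$. Finally, $\nabla\Pi=P_\delta''(\rho)\nabla\rho$ almost everywhere on the set where $\chi\ne0$.
\end{proof}

\section{Passage to the Limit as $\delta\to0$}\label{s5}

\subsection{The capillary damping estimate}
In this subsection $(\rho,u)=(\rho_\delta,u_\delta)$. We cannot simply test \eqref{isys} with $\nabla\psi(\rho)$, since the resulting convective terms are not known to be integrable. The next lemma replaces this test.

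\begin{lemma}\label{pair}
Let $w$ and $F$ be as in \eqref{cons}. Then, in $\mathcal D'(0,T)$,
\[
\ddt\int w\cdot\nabla g+\int F:\nabla^2\psi\le\int\Big(g\,\nabla w:\nabla v^\top+(\rho G-g)\Div w\Div v\Big).
\]
\end{lemma}

\begin{proof}
Let $J_h=(1-h^2\Delta)^{-1}$ and $g_h=J_hg(\rho)$. We have $g(\rho)\in L^\infty(Q_T)\cap L^2_tH^2\cap L^4_tW^{1,4}$ and
\begin{equation}\label{geq}
\pt g+\Div(gv)+(\rho G-g)\Div v=0 .
\end{equation}
Thus $\nabla g_h\in L^\infty(Q_T)\cap H^1(Q_T)$, and we may test \eqref{vel} with $\nabla g_h$ times a function of time. The identity
\[
-\int(v\cdot\nabla)w\cdot\nabla g_h=\int g_h\big(\nabla w:\nabla v^\top-\Div w\Div v\big)-\int(v\cdot\nabla g_h)\Div w
\]
holds for smooth $v,w$, and by density for $v,w\in H^1$. Hence
\begin{multline*}
\ddt\int w\cdot\nabla g_h+\int F:\nabla\frac{\nabla g_h}\rho-\int\Pi\,\Delta g_h\\
=\int g_h\big(\nabla w:\nabla v^\top-\Div w\Div v\big)-\int(\pt g_h+v\cdot\nabla g_h)\Div w .
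\end{multline*}
Both $P_\delta'$ and $g$ are increasing, so $-\int\Pi\,\Delta g_h\ge0$ by Lemma \ref{app}(c). We drop this term and let $h\to0$. By Lemma \ref{app}(a), $\nabla(\nabla g_h/\rho)\to\nabla^2\psi$ in $L^2(Q_T)$, and $g_h\to g$ boundedly in measure. By \eqref{geq} and Lemma \ref{app}(b),
\[
\pt g_h+v\cdot\nabla g_h=\big(v\cdot\nabla J_hg-J_h(v\cdot\nabla g)\big)-J_h(\rho G\Div v)\to-\rho G\Div v\quad\text{in }L^2(Q_T).
\]
The assertion follows.
\end{proof}

\begin{proposition}\label{damp}
For all sufficiently small $\delta$ and every compact interval $I\subset(0,T)$,
\begin{equation}\label{key}
\iint_{Q_I}\big(GX^2+\rho G|\nabla u|^2\big)\le C_I .
\end{equation}
\end{proposition}

\begin{proof}
Since $\rho\nabla\psi=\nabla g$, the gradient of \eqref{geq} reads
\[
\pt(\rho\nabla\psi)+\Div(\rho\nabla\psi\otimes v)=-\Div\big(g\nabla v^\top+(\rho G-g)(\Div v)\bI\big).
\]
Thus the effective velocity $w=u+\nu\nabla\psi$ satisfies \eqref{cons} with
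\[
F=\Sigma-\nu g\nabla v^\top-\nu(\rho G-g)(\Div v)\bI .
\]
We apply Lemma \ref{pair}, and insert $\nabla v=\nabla u-\eps\nabla^2\ln\rho$ and $\nabla u:\nabla u^\top=2|\bD u|^2-|\nabla u|^2$. With $\cM=\int w\cdot\nabla g$, this gives
\begin{equation}\label{Mid}
\cM'+\int\bK:\nabla^2\psi+\int g|\nabla u|^2\le\sum_{j=1}^5R_j,
\end{equation}
where
\begin{gather*}
R_1=\int\big(2g|\bD u|^2+(\rho G-g)|\Div u|^2\big),\qquad R_2=-\int\big(\overline\bS-2\nu\bB[\bD u]\big):\nabla^2\psi,\\
R_3=-\eps\int\bB[\nabla^2\ln\rho]:(\bD u+2\nu\nabla^2\psi),\qquad R_4=\int p_e\Delta\psi,\qquad R_5=\int\overline\theta q\,\Delta\psi .
\end{gather*}
Let $Y=\int GX^2$. From \eqref{elem}, $\rho>\delta$ and $\eps=\delta^2$ we obtain
\begin{gather*}
R_1\le C\int\rho G|\bD u|^2,\qquad R_2\le\Big\|\frac{\sqrt G}\rho\big(\overline\bS-2\nu\bB[\bD u]\big)\Big\|_{L^2}Y^{1/2},\\
R_3\le C\eps\int GX\Big(|\bD u|+\frac X\rho\Big)\le C\delta\Big(Y+\int\rho G|\bD u|^2\Big).
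\end{gather*}
The lower bound on $p_e'$ gives
\[
R_4=-\int p_e'\,G\frac{|\nabla\rho|^2}\rho\le C\int(1+\rho)GX\le CY^{1/2}.
\]
For $R_5$, let $q_0(r)=q(\min\{r,1\})$ and write $\overline\theta q=\vartheta q_0+\pi$. Since $0\le\overline\theta-\vartheta\le1$, and $q=q_0$ on $\{\rho\le1\}$, we have $|\pi|\le C\rho(1+\sqrt{\rho/G}\,\overline\theta)$. Therefore
\[
\int\pi\Delta\psi\le C\big(1+\|\sqrt{\rho/G}\,\overline\theta\|_{L^2}\big)Y^{1/2}.
\]
In the other part we integrate by parts, and use $q_0'\ge0$ and $q_0(r)\le C\sqrt r$:
\[
\int\vartheta q_0\Delta\psi\le-\int q_0\frac G\rho\nabla\vartheta\cdot\nabla\rho\le C\int|\nabla\vartheta|\,G^{1/4}\frac{|\nabla\rho|}{\sqrt\rho}\le C\|\nabla\vartheta\|_{L^{4/3}}Y^{1/4}.
\]
We insert these bounds in \eqref{Mid} and use Lemma \ref{coer}, Young's inequality and \eqref{u2}. For small $\delta$ we get
\begin{equation}\label{ode}
\cM'+cY+\frac12\int\rho G|\nabla u|^2\le h_\delta,\qquad\|h_\delta\|_{L^1(0,T)}\le C .
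\end{equation}
On the other hand,
\[
|\cM|\le C\int\Big(\rho|u|^2+G^2\frac{|\nabla\rho|^2}\rho\Big)\le C(1+Y^{1/2}).
\]
Test \eqref{ode} with $\zeta^2$, where $\zeta\in C_c^\infty((0,T))$ equals one on $I$. Since
\[
\int_0^T2|\zeta\zeta'\cM|\,dt\le\frac c2\int_0^T\zeta^2Y\,dt+C_I,
\]
we obtain \eqref{key}.
\end{proof}

Define $\omega(r)=\sqrt{rG(r)}+r/\sqrt{G(r)}$ for $r>0$, and $\omega(0)=0$. This function is continuous, and $\omega(r)\le C(1+r)$. We claim that
\begin{equation}\label{env}
\Sigma_\delta=\omega(\rho_\delta)\,\Xi_\delta,\qquad\|\Xi_\delta\|_{L^2(Q_I)}\le C_I .
\end{equation}
For $\overline\bS$ and $\overline\theta q$ this follows from \eqref{elem} and \eqref{u2}. For $\bK$ it follows from $|\bK|\le C\rho X$ and \eqref{key}. For $p_e$ it follows from $|p_e|\le C\rho(1+\rho^3)$ and the bound on $\rho$ in $L^\infty_tL^6$.

\subsection{Compactness of the density and the velocity}

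\begin{lemma}\label{comp}
Along a subsequence $\delta\to0$ there is a pair $(\rho,u)$ such that
\begin{gather*}
\rho_\delta\to\rho\ \text{ in }C([0,T];L^5)\cap C_w([0,T];H^1)\cap L^2_tH^1\text{ and a.e.\ in }Q_T,\\
u_\delta\to u\ \text{ a.e.\ in }Q_T^+,\qquad\rho_\delta u_\delta\to\rho u\ \text{ in }L^1(Q_T).
\end{gather*}
There is a field $\nabla u$ satisfying \eqref{gradu} such that, for every $I$,
\begin{equation}\label{wgrad}
\sqrt{\rho_\delta G(\rho_\delta)}\,\nabla u_\delta\rightharpoonup\sqrt{\rho G(\rho)}\,\nabla u\quad\text{in }L^2(Q_I\cap Q_T^+).
\end{equation}
Moreover, $\sqrt\rho\,u\in L^\infty_tL^2$, $\rho^2\in L^2(I;W^{2,3/2})$, and \eqref{gain} holds.
\end{lemma}

\begin{proof}
The continuity equation and \eqref{u1} give convergence of $\rho_\delta$ in $C([0,T];L^5)\cap C_w([0,T];H^1)$ and almost everywhere. We have
\begin{equation}\label{rho2}
|\nabla\rho_\delta|^2+|\nabla^2(\rho_\delta^2)|\le C\rho_\delta X_\delta\le C\omega(\rho_\delta)\sqrt{G(\rho_\delta)}\,X_\delta,
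\end{equation}
and the right side is bounded in $L^2(I;L^{3/2})$. By interpolation, $\nabla(\rho_\delta^2)\to\nabla(\rho^2)$ in $L^2(I;L^{3/2})$. We may thus assume $\nabla\rho_\delta\to\nabla\rho$ a.e.\ in $Q_T^+$. By Vitali's theorem, this convergence holds in $L^2(Q_I\cap Q_T^+)$. On $Q_I\cap\{\rho=0\}$ the right side of \eqref{rho2} tends to zero in $L^1$, because $\omega(\rho_\delta)\to0$ in $L^2$ there. Hence $\nabla\rho_\delta\to\nabla\rho$ in $L^2(Q_I)$, and by \eqref{u1} also in $L^2(Q_T)$.

Fix $\chi\in C_c^\infty((0,\infty))$ and $\beta\in C_c^\infty(\R^3)$. By \eqref{key}, $\rho_\delta\chi(\rho_\delta)\beta(u_\delta)$ is bounded in $L^2(I;H^1)$. By \eqref{ren}, \eqref{key} and \eqref{env}, its time derivative is bounded in $L^1(I;H^{-3})$. It is therefore precompact in $L^2(Q_I)$. If $\beta(y)=y_i$ for $|y|\le M$ and $|\beta(y)|\le|y|$ everywhere, then
\[
\iint\rho_\delta|u_{\delta,i}-\beta(u_\delta)|\le\frac2M\iint\rho_\delta|u_\delta|^2\le\frac CM .
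\]
So $\rho_\delta\chi(\rho_\delta)u_\delta$ is precompact in $L^1(Q_I)$. A diagonal argument in $\chi$ and $I$ shows that $u_\delta$ converges a.e.\ in $Q_T^+$. Fatou's lemma gives $\sqrt\rho\,u\in L^\infty_tL^2$. The momentum is bounded in $L^\infty_tL^{12/7}$ and tends to zero in $L^1(\{\rho=0\})$, so it converges in $L^1(Q_T)$.

We define $\nabla u$ on $Q_T^+$ by \eqref{wgrad}. Since $\chi'(\rho_\delta)u_\delta$ converges weakly and $\nabla\rho_\delta$ strongly in $L^2(Q_T)$, identity \eqref{gradu} passes to the limit. Finally, \eqref{gain} follows from \eqref{key} by lower semicontinuity.
\end{proof}

\subsection{Compactness of the temperature and identification of the stress}
For each $\delta$ we select one Galerkin solution $(\hat\rho_\delta,\hat u_\delta,\hat\theta_\delta)$ from the subsequence in Proposition \ref{inter}. Denote its viscous stress by $\hat\bS_\delta$. We take $N=N(\delta)$ so large that
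\[
\|\hat\rho_\delta-\rho_\delta\|_{C([0,T];L^2)}+\|\hat u_\delta-u_\delta\|_{L^2(Q_T)}\le\delta,
\]
and that the three differences
\begin{equation}\label{diag}
\hat\bS_\delta-\overline\bS_\delta,\qquad\hat\theta_\delta-\overline\theta_\delta,\qquad\sqrt{\hat\rho_\delta G(\hat\rho_\delta)}\,\bD\hat u_\delta-\sqrt{\rho_\delta G(\rho_\delta)}\,\bD u_\delta
\end{equation}
have norm at most $\delta$ in $H^{-1}(Q_T)$. This is possible because $L^2(Q_T)$ embeds compactly in $H^{-1}(Q_T)$. Then $\hat\rho_\delta\to\rho$ in $C([0,T];L^5)\cap C_w([0,T];H^1)$. Along a subsequence, $\hat\rho_\delta\to\rho$ a.e.\ in $Q_T$ and $\hat u_\delta\to u$ a.e.\ in $Q_T^+$.

\begin{lemma}\label{temp}
Along a subsequence, there is a function $\theta$ with the properties in Definition \ref{def}(1) such that $\hat\theta_\delta\to\theta$ a.e.\ in $Q_T^+$ and $\Lambda(\hat\theta_\delta)\rightharpoonup\Lambda(\theta)$ in $L^m_tW^{1,m}$.
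\end{lemma}

\begin{proof}
Let $H\in C_c^\infty((0,\infty))$. By \eqref{th1} and \eqref{gB}, $\hat\rho_\delta H(\hat\theta_\delta)$ is bounded in $L^2_tW^{1,3/2}$. By \eqref{renH} and \eqref{Sbound}, its time derivative is bounded in $L^1_tH^{-3}$. Hence it is precompact in $L^1(Q_T)$. If $0\le H(z)\le z$ and $H(z)=z$ on $[1/M,M]$, then
\[
\iint\hat\rho_\delta|\hat\theta_\delta-H(\hat\theta_\delta)|\le\frac1M\iint\hat\rho_\delta(1+\hat\theta_\delta^2)\le\frac CM .
\]
Thus $\hat\rho_\delta\hat\theta_\delta$ is precompact in $L^1(Q_T)$, and we may assume that $\hat\theta_\delta$ converges a.e.\ in $Q_T^+$ to a limit $\theta$. Fatou's lemma gives $\rho\theta,\rho/\theta\in L^\infty_tL^1$. In particular, $0<\theta<\infty$ a.e.\ in $Q_T^+$.

By \eqref{th2}, $\Lambda(\hat\theta_\delta)$ has a weak limit $\overline\Lambda\ge\Lambda(0+)$ in $L^m_tW^{1,m}$. It equals $\Lambda(\theta)$ on $Q_T^+$. In the spirit of \cite{Fe}, we define $\theta=\Lambda^{-1}(\overline\Lambda)\in[0,\infty)$ on the vacuum set.
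\end{proof}

\begin{lemma}\label{ident}
Let $\bS=\bS(\rho,\theta,\bD u)$. Then $\bS,\ \bS:\bD u\in L^1(Q_T)$, and for every bounded $\varphi\ge0$,
\begin{equation}\label{lsc}
\iint_{Q_T^+}\Big(\frac{\bS:\bD u}\theta+\frac{|\nabla\Lambda(\theta)|^2}{k(\theta)}\Big)\varphi\le\liminf_{\delta\to0}\iint\Big(\frac{\hat\bS_\delta:\bD\hat u_\delta}{\hat\theta_\delta}+\frac{|\nabla\Lambda(\hat\theta_\delta)|^2}{k(\hat\theta_\delta)}\Big)\varphi .
\end{equation}
Along a subsequence, $\Xi_\delta\rightharpoonup\Xi$ in $L^2(Q_I)$ for every $I$, and
\begin{equation}\label{Sig}
\Sigma:=\omega(\rho)\Xi=\bS+\bK-\big(p_e(\rho)+\theta q(\rho)\big)\bI,
\end{equation}
where $\bK$ is given by the second formula in \eqref{K}.
\end{lemma}

\begin{proof}
By Egorov's theorem, $Q_T^+$ is, up to a null set, an increasing union of sets $A$ with the following property. On $A$, the pair $(\hat\rho_\delta,\hat\theta_\delta)$ converges uniformly, and $(\rho,\theta)$ ranges in a compact subset of $(0,\infty)^2$. On such a set the coefficients $\mu,\lambda,k$ converge uniformly. By \eqref{th1}, \eqref{wgrad} and \eqref{diag}, we also have $\bD\hat u_\delta\rightharpoonup\bD u$ and $\nabla\Lambda(\hat\theta_\delta)\rightharpoonup\nabla\Lambda(\theta)$ in $L^2(A)$. Hence $\hat\bS_\delta\rightharpoonup\bS$ in $L^2(A)$. Weak lower semicontinuity of positive quadratic forms, followed by exhaustion, gives \eqref{lsc} and $\bS:\bD u\in L^1(Q_T)$.

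By \eqref{Sbound}, $\hat\bS_\delta$ is bounded in $L^{3/2}(Q_T)$ and tends to zero in $L^1(\{\rho=0\})$. Thus $\hat\bS_\delta\rightharpoonup\bS$ in $L^{3/2}(Q_T)$, and $\overline\bS_\delta\to\bS$ in distributions by \eqref{diag}. Likewise, $\overline\theta_\delta$ and $\hat\theta_\delta$ have the same weak limit in $L^\gamma(Q_T)$, and it equals $\theta$ on $Q_T^+$. Since $\gamma>\frac43$, $q(0)=0$ and $q(\rho_\delta)\to q(\rho)$ in $L^4(Q_T)$, we get $\overline\theta_\delta q(\rho_\delta)\rightharpoonup\theta q(\rho)$. By Lemma \ref{comp}, $p_e(\rho_\delta)$ and the capillary tensors converge in distributions. On the other hand, \eqref{env} gives $\Sigma_\delta\rightharpoonup\omega(\rho)\Xi$. This proves \eqref{Sig}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

Lemmas \ref{comp}--\ref{ident} give parts (1) and (2) of Definition \ref{def} and the additional regularity. The continuity equation and its initial condition pass to the limit directly. It remains to prove the momentum equation and the two inequalities.

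\subsection{The momentum equation}
Fix a scalar $\varphi\in C_c^\infty(Q_T)$, supported in some $Q_I$. Let $\chi\in C_c^\infty((0,\infty))$ be non-negative and let $\beta\in C_c^\infty(\R^3)$. We test \eqref{ren} with $\varphi$ and let $\delta\to0$.

The term with $P_\delta''$ tends to zero. So do the contributions of $v_\delta-u_\delta=-\eps\nabla\ln\rho_\delta$, by \eqref{key}. Every continuous function of $(\rho_\delta,u_\delta)$ with compact support in $(0,\infty)\times\R^3$ converges boundedly almost everywhere. In addition, $\nabla\rho_\delta$ converges strongly in $L^2$, while $\Xi_\delta$ and the weighted gradient in \eqref{wgrad} converge weakly in $L^2$. Therefore
\begin{multline}\label{limren}
\Big|\iint\Big(\rho\chi\beta\,(\pt\varphi+u\cdot\nabla\varphi)-\chi\,\Sigma\beta'\cdot\nabla\varphi\Big)\Big|
\le C_\varphi\iint_{Q_I}|\chi'|\big(|\beta'||\Sigma||\nabla\rho|+\rho^2|\beta||\Div u|\big)\\
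+C_\varphi\|\nabla^2\beta\|_{L^\infty}\limsup_{\delta\to0}\iint_{Q_I}\chi(\rho_\delta)|\Sigma_\delta||\nabla u_\delta| .
\end{multline}

Choose $\Theta\in C_c^\infty((-2,2);[0,1])$ with $\Theta=1$ on $[-1,1]$. For $0<2\eta<1<R$, $L>1$ and $i\in\{1,2,3\}$, take
\[
\chi(r)=\big(1-\Theta(r/\eta)\big)\Theta(r/R),\qquad\beta(y)=y_i\,\Theta(|y|/M),\qquad M=L\eta^{-1/6}.
\]
Then $|\beta(y)|\le\min\{|y|,2M\}$, $|\nabla\beta|\le C$ and $|\nabla^2\beta|\le C/M$. Moreover, $|\chi'(r)|\le C/r$, and $\chi'$ is supported in $[\eta,2\eta]\cup[R,2R]$. We estimate the three terms on the right of \eqref{limren}. Each estimate uses $a\le\frac23$.

First, for $\eta\le r\le2R$,
\[
\frac{\omega(r)}{\sqrt{rG(r)}}=1+\frac{\sqrt r}{G(r)}\le C_R\,\eta^{-1/6}.
\]
By \eqref{key} and \eqref{env}, the last term in \eqref{limren} is at most $C_{\varphi,R}/L$.

Second, $G^{-1/2}\le CG^{1/4}r^{-1/2}$ for $r\le1$. Hence, on $Q_T^+$,
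\[
\frac{|\Sigma||\nabla\rho|}\rho=|\Xi|\Big(\sqrt{\frac G\rho}+\frac1{\sqrt G}\Big)|\nabla\rho|\le C|\Xi|\Big(|\nabla\rho|+G^{1/4}\frac{|\nabla\rho|}{\sqrt\rho}\Big).
\]
This function belongs to $L^1(Q_I)$ by \eqref{gain}.

Third, on $\{\eta\le\rho\le2\eta\}$ we have $\sqrt{\rho/G}\le C\eta^{1/6}$, so
\[
\rho^2|\chi'||\beta||\Div u|\le CM\rho|\Div u|\le CL\sqrt{\rho G}\,|\Div u| .
\]
On $\{R\le\rho\le2R\}$ the same quantity is at most $C\sqrt\rho\,|u|\sqrt{\rho G}\,|\Div u|$. Both majorants belong to $L^1(Q_I)$.

Altogether, there is $\Phi\in L^1(Q_I)$, independent of $\eta$, $L$ and $R$, such that the right side of \eqref{limren} is at most
\[
\frac{C_{\varphi,R}}L+L\iint_{Q_I\cap\{0<\rho\le2\eta\}}\Phi+\iint_{Q_I\cap\{\rho\ge R\}}\Phi .
\]
This tends to zero if we let $\eta\to0$, then $L\to\infty$, and then $R\to\infty$. The integrand on the left of \eqref{limren} is dominated by $C_\varphi(\rho|u|+\rho|u|^2+|\Sigma|)$, and $\Sigma=0$ on the vacuum set by \eqref{Sig}. We conclude that
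\[
\pt(\rho u)+\Div(\rho u\otimes u)=\Div\Sigma\quad\text{in }\mathcal D'(Q_T).
\]
By \eqref{u1}, $\rho_\delta u_\delta\rightharpoonup\rho u$ in $H^1(0,T;H^{-4})$, so $(\rho u)(0)=\rho_0u_0$. All terms in \eqref{wmom} are integrable on $Q_T$. Hence \eqref{wmom} follows from \eqref{Sig}.

\subsection{The entropy inequality}
We use the selected Galerkin solutions and omit the index $\delta$. They satisfy
\[
\pt(\hat\rho f(\hat\rho))+\Div(\hat\rho f(\hat\rho)\hat v)=-q(\hat\rho)\Div\hat v .
\]
Subtracting this from \eqref{renH} with $H=\ln\theta$ gives
\begin{equation}\label{gent}
\pt(\hat\rho\hat s)+\Div(\hat\rho\hat s\hat u-\eps\hat s\nabla\hat\rho)-\Delta\Lambda(\hat\theta)=\frac{\hat\bS:\bD\hat u}{\hat\theta}+\frac{|\nabla\Lambda(\hat\theta)|^2}{k(\hat\theta)}-\eps q(\hat\rho)\Delta\ln\hat\rho .
\end{equation}
Since $|f(r)|\le C|\ln r|$, we have
\[
\int\hat\rho\hat s^6\le C\int\big(1+\hat\rho^2+\hat\rho\hat\theta+\hat\rho/\hat\theta\big)\le C .
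\]
For every measurable $A\subset Q_T$, H\"older's inequality gives $\iint_A\hat\rho\hat s^2\le C(\iint_A\hat\rho)^{2/3}$. Thus $\hat\rho\hat s^2$ is equi-integrable and tends to zero in $L^1(\{\rho=0\})$. With the pointwise convergence on $Q_T^+$, this shows that $\sqrt{\hat\rho}\,\hat s\to\sqrt\rho\,s$ in $L^2(Q_T)$. As $\sqrt{\hat\rho}\,\hat u$ is bounded in $L^2(Q_T)$ and converges a.e.\ in $Q_T^+$, we obtain $\hat\rho\hat s\to\rho s$ and $\hat\rho\hat s\hat u\to\rho su$ in $L^1(Q_T)$.

The terms with $\eps$ vanish in the limit. Indeed, $\hat\rho>\delta$ gives
\[
\eps\iint|\hat s||\nabla\hat\rho|\le C\eps\delta^{-1/2},\qquad
\eps\Big|\iint\varphi\,q(\hat\rho)\Delta\ln\hat\rho\Big|\le C_\varphi\,\eps\iint\Big(\frac{|\nabla\hat\rho|^2}{\hat\rho}+|\nabla\hat\rho|\Big)\le C_\varphi\delta .
\]
The initial entropies converge in $L^1$ by the choice of the data. Testing \eqref{gent} with $\varphi\ge0$ and using Lemma \ref{temp} and \eqref{lsc}, we obtain \eqref{went}.

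Now suppose that $\theta k'/k$ is non-increasing. By Assumption \ref{ass}(3), its limit at infinity is $b$, so it is at least $b$ everywhere. Hence $k(\theta)\le k(1)\theta^b$ for $\theta\le1$, and $\Lambda(0+)$ is finite. The function $\tilde k=k\circ\Lambda^{-1}$ has derivative $\theta k'/k$, so it is concave and continuous on $[\Lambda(0+),\infty)$. Consequently
\[
(z,\xi)\mapsto\frac{|\xi|^2}{\tilde k(z)}=\sup_{y\in\R^3}\big(2\xi\cdot y-\tilde k(z)|y|^2\big)
\]
is non-negative, convex and lower semicontinuous. The weak convergence in Lemma \ref{temp} then shows that the conduction term in \eqref{lsc}, and hence in \eqref{went}, may be integrated over all of $Q_T$.

\subsection{The energy inequality}
For every $t$, $\hat\rho(t)\to\rho(t)$ weakly in $H^1$ and strongly in $L^5$. Since $|P_e(r)|\le C(1+r^4)$, we have $\int P_e(\hat\rho(t))\to\int P_e(\rho(t))$. For almost every $t$, $\hat u(t)$ and $\hat\theta(t)$ converge a.e.\ on $\{\rho(t)>0\}$. Fatou's lemma, weak lower semicontinuity and \eqref{gE} give $\cE(\rho,u,\theta)(t)\le\cE_0$. This proves Theorem \ref{main}.\qed

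\appendix
\section{Technical Lemma}

On periodic functions, $J_h=(1-h^2\Delta)^{-1}$ is convolution over $\R^3$ with $j_h(y)=h^{-3}j(y/h)$, where $j(y)=e^{-|y|}/(4\pi|y|)$. This kernel is positive and even, has integral one, and satisfies $(1+|y|)|\nabla j|\in L^1(\R^3)$. Part (b) below is a version of the commutator lemma of DiPerna and Lions \cite{DL}. The monotonicity in part (c) is classical; see Br\'ezis and Strauss \cite{BS}.

\begin{lemma}\label{app}
The following statements hold.
\begin{enumerate}
\item[(a)] $J_h$ commutes with derivatives and is a contraction on $L^p$ for $1\le p\le\infty$. If $p<\infty$ and $z\in L^p$, then $J_hz\to z$ in $L^p$ as $h\to0$.
\item[(b)] If $v\in L^2_tH^1$ and $z\in L^\infty(Q_T)\cap L^2_tH^2$, then $c_h:=v\cdot\nabla J_hz-J_h(v\cdot\nabla z)\to0$ in $L^2(Q_T)$.
\item[(c)] Let $z_1\in L^1(\T)$ and $z_2\in L^\infty(\T)$ be non-decreasing functions of the same measurable function. Then $-\int z_1\Delta J_hz_2\ge0$.
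\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds for every positive approximate identity.

For (b), at almost every time we have $v,\nabla z\in L^6$, so $c_h\to0$ in $L^2(\T)$ by (a). Moreover,
\[
c_h(x)=\int_{\R^3}\nabla j_h(y)\cdot\big(v(x)-v(x-y)\big)z(x-y)\,dy+J_h(z\Div v)(x).
\]
Hence $\|c_h\|_{L^2}\le C\|z\|_{L^\infty}\|\nabla v\|_{L^2}$, and dominated convergence in time applies.

For (c), use $-\Delta J_h=h^{-2}(1-J_h)$ and the symmetry of $j_h$:
\[
-\int z_1\Delta J_hz_2=\frac1{2h^2}\int_{\R^3}j_h(y)\int_{\T}\big(z_1(x)-z_1(x-y)\big)\big(z_2(x)-z_2(x-y)\big)\,dx\,dy\ge0 .\qedhere
\]
\end{proof}

\end{document}
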